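# Mechanism-independent constraints on the $\bar KN$ amplitude from $\pi\Sigma K^+$ photoproduction line shapes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing photoproduction constraints on the poles of the $\Lambda(1405)$ rest on an assumed reaction mechanism. We replace this assumption by two-body unitarity and by meromorphy of the production vertex near the physical axis. A cross ratio of a single S-wave line shape is then shown to depend on the scattering amplitude alone. One exact $\pi\Sigma$ line shape therefore fixes the position of every resonance pole coupled to that channel and to $\bar KN$. The line shapes of all channels that open in the measured range fix their S-matrix up to one phase per channel, and these phases cannot be measured in this way. For data of finite precision, we derive an exact dual formula for the best $\chi^2$ over all mechanisms of bounded strength and prove that the pole positions are Hölder stable. No fit to data is performed.

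## 1 Introduction

Chiral unitary approaches associate two poles with the $\Lambda(1405)$ [1,2]. The narrow one lies close to the $\bar KN$ threshold, while the position of the broad one is still uncertain. The main sources of information are the following.

1. $K^-p$ scattering and kaonic atoms [3] constrain the amplitude at and above the $\bar KN$ threshold. Recent analyses include Refs. [4,5]. The broad pole is reached only by extrapolation.
2. Lattice QCD supports the two-pole picture at unphysical quark masses [6]. Combined fits with scattering data put the broad pole at $1342-28i$, $1373-82i$ or $1352-91i$ MeV, depending on the regularization [7].
3. The reaction $\gamma p\to K^+\pi\Sigma$, measured by CLAS [8] and GlueX [9], covers the region between the two thresholds directly.

Mai and Meißner [10] used the CLAS data to test eight next-to-leading order solutions of the scattering problem. Following Roca and Oset [11], they described the production step by one complex constant per channel and total energy. Five solutions failed this test, and a sixth was rejected with other data. The remaining two have broad poles at $1330-56i$ and $1325-90i$ MeV. As the authors stress, this selection holds within the assumed mechanism.

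Later work refined the mechanism but still had to specify one. Bruns, Cieplý and Mai [12] used a unitary, gauge-invariant chiral production amplitude. A combined fit in that framework [13] moved the narrow pole to about $1425-45i$ MeV and did not reproduce the $\pi^-\Sigma^+$ spectrum. The vertex may also have triangle singularities [14], and one-pole descriptions of the data exist [15]. The analysis of Ref. [7] omits photoproduction because a mechanism would have to be parametrized. Nor does unitarity by itself guarantee that intensities determine amplitudes: Švarc [16] gives a counterexample at fixed energy.

In this paper, we determine what the line shapes imply when the mechanism is unknown. The vertex may be complex, may be an incoherent mixture of any number of amplitudes, and may have poles and zeros of its own. In particular, a pole of the continued line shape need not be a resonance, and a resonance need not be a pole of the line shape. We show that the vertex can nevertheless be eliminated exactly.

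The closest earlier idea is the cusp method of Budini and Fonda and of Cabibbo [17], which Hyodo and Oka [18] adapted to the $\pi\Sigma$ scattering lengths. Multichannel cusps are classified in Ref. [19]. These works use expansions around threshold, whereas our elimination uses two thresholds and holds at all energies. We also use the known relations between Riemann sheets [20] and the production-vector representation [21], both rederived below. To our knowledge, Results 1–3 are new. Results 4 and 5 apply standard tools of convex analysis and analytic continuation to them.

Sec. 2 specifies the scattering amplitude and introduces a function that carries its poles. In Sec. 3 we express this function through line shapes and then treat data of finite precision. Sec. 4 discusses the scope of the results. Three proofs are given in the appendices.

## 2 Antikaon-nucleon scattering

### 2.1 Model

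Let $x$ be the meson-baryon invariant mass. We consider $n$ S-wave channels in the particle basis, with distinct thresholds $x_j$. The momenta $k_j$ are positive above threshold and positive imaginary below it. Electromagnetic effects other than the mass splittings are neglected, as in Ref. [10].

Fix a closed real interval $J$ and let $A$ be the set of channels whose thresholds lie in its interior. Let $\mathcal D\supset J$ be a simply connected domain that is symmetric about the real axis and contains no other singularity of the momenta. We assume that the amplitude $f=f_{0+}$ is a symmetric matrix of the form

$$
f=L^{-1}Y,\qquad L=X-iYk,\qquad k=\mathrm{diag}(k_j),
\tag{1}
$$

where $X(x)$ and $Y(x)$ are holomorphic in $\mathcal D$ and $d=\det L\not\equiv0$. The S-matrix is $S_{ij}=\delta_{ij}+2i\sqrt{k_i}\,f_{ij}\sqrt{k_j}$.

Eq. (1) covers every K-matrix $K=X^{-1}Y$ that is meromorphic in $\mathcal D$. The matrices may be complex, which accounts for open channels that are not listed. An on-shell chiral unitary amplitude $T=(1-VG)^{-1}V=-8\pi xf$ with a contact kernel $V$ is a special case. Its loop function is $G=\tilde G-ik/(8\pi x)$ with $\tilde G$ regular at the thresholds, so that

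$$
X=1-V\tilde G,\qquad Y=-\frac{V}{8\pi x},\qquad L=1-VG .
\tag{2}
$$

Two intervals are of interest.

- $J=[1320,1500]$ MeV contains the three $\pi\Sigma$ and the two $\bar KN$ thresholds. Here Eq. (1) neglects the $\pi\pi\Lambda$ threshold and the two-pion-exchange cut of $\bar KN$ scattering, both near 1.4 GeV. The model of Ref. [10] makes the same approximations.
- $J=[1415,1455]$ MeV contains only the $K^-p$ and $\bar K^0n$ thresholds. Neither approximation is needed near this interval.

### 2.2 Riemann sheets and poles

Let $\mathcal F$ be the set of polynomials in the $k_a$, $a\in A$, with coefficients meromorphic in $\mathcal D$. Continuation once around $x_a$ reverses $k_a$ and nothing else. We call this operation $\tau_a$.

All sheets are connected by such continuations, so a member of $\mathcal F$ is fixed on every sheet by its values on any real interval. Quotients belong to $\mathcal F$ as well, as one sees by multiplying numerator and denominator by all sign-reversed copies of the denominator.

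Let $v=L^{-1}p$, where the vector $p$ is invariant under the $\tau_a$. With $e_a$ the unit vector of channel $a$, we have $\tau_aL=L+2ik_aYe_ae_a^T$. The identity $Lv=(\tau_aL)(\tau_av)$ then gives

$$
v_j-\tau_av_j=2ik_af_{ja}\,\tau_av_a,\qquad v_a=S_{aa}\,\tau_av_a .
\tag{3}
$$

Each column of $f$ is such a vector. This yields the sheet relations [20]

$$
S_{bb}\,\tau_bS_{bb}=1,\qquad \tau_bf_{ij}=f_{ij}-\frac{2ik_bf_{ib}f_{bj}}{S_{bb}} .
\tag{4}
$$

For distinct $a,b\in A$, put $\Delta_{ab}=S_{aa}S_{bb}+4k_ak_bf_{ab}^2$. Eq. (4) implies

$$
\tau_bS_{aa}=\frac{\Delta_{ab}}{S_{bb}},\qquad
\tau_a\tau_bf_{ab}=\tau_b\frac{f_{ab}}{S_{aa}}=\frac{f_{ab}}{\Delta_{ab}} .
\tag{5}
$$

The function that we shall extract from the data is

$$
Z_{ab}=f_{ab}(k_a,k_b)\,f_{ab}(-k_a,-k_b)=\frac{f_{ab}^2}{\Delta_{ab}} .
\tag{6}
$$

A pole of $Z_{ab}$ is a pole of $f_{ab}$, either on the same sheet or on the *mirror sheet* reached by $\tau_a\tau_b$.

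Conversely, call $x_0$ a *resonance pole* if it is not a threshold and $f_{ij}=g_ig_j/(x-x_0)+O(1)$ on some sheet. The double pole then cancels in

$$
\Delta_{ab}=1+2ik_af_{aa}+2ik_bf_{bb}-4k_ak_b\,(f_{aa}f_{bb}-f_{ab}^2),
$$

whereas $f_{ab}^2$ has a double pole if $g_ag_b\ne0$. Hence every resonance pole with $g_ag_b\neq0$ is a pole of $Z_{ab}$.

## 3 Photoproduction amplitude

### 3.1 Model

Let $h$ label everything that is summed incoherently, such as helicities, the $K^+$ direction and the total energy within a bin. We write the S-wave amplitudes and line shapes as

$$
\mathcal M^h=L^{-1}P^h(x),\qquad
I_j(x)=k_j\sum_h|\mathcal M^h_j(x)|^2\quad(x>x_j),
\tag{7}
$$

with $I_j=0$ below threshold. Kinematical factors are absorbed in $P$.

The only assumption on $P$ is that it is meromorphic in some neighbourhood of $J$, however thin. If $h$ takes infinitely many values, this means a holomorphic Hilbert-space-valued function divided by a holomorphic scalar.

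For amplitudes in $\mathcal F$, Eq. (7) is equivalent to unitarity in the meson-baryon subsystem [21]. Indeed, Eq. (3) with $v=\mathcal M^h$ is the two-body discontinuity relation, and its derivation shows that it holds exactly when $L\mathcal M^h$ is invariant under $\tau_a$. Rescattering of the $K^+$ and triangle mechanisms are allowed, provided they put no branch point on $J$ itself.

For the amplitudes (2), Eq. (7) reads $\mathcal M=P+TGP$. The ansatz of Refs. [10,11] keeps the second term, with a single constant vector $P$, as noted in Ref. [12]. It belongs to our class once the direct term is restored.

### 3.2 Results for exact line shapes

We first shrink $\mathcal D$ so that $P$ is meromorphic in it. Identities between scattering amplitudes then extend back to the original domain by analytic continuation.

Fix $b\in A$. For $F\in\mathcal F$, let $\hat F\in\mathcal F$ be the function that equals the complex conjugate of $F$ just above $x_b$. It is obtained by replacing each coefficient $c(x)$ by $c(x^*)^*$ and reversing the momenta of the closed channels in $A$. This operation commutes with every $\tau_a$. Just below $x_b$, the conjugate of $F$ is $\tau_b\hat F$.

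If channel $j$ is open at $x_b$, its line shapes just above and just below $x_b$ therefore continue to

$$
I_j^>=k_j\,\hat{\mathcal M}_j\cdot\mathcal M_j,\qquad
I_j^<=k_j\,(\tau_b\hat{\mathcal M}_j)\cdot\mathcal M_j,
\tag{8}
$$

where the dot denotes the sum over $h$. Both functions belong to $\mathcal F$, so the exact line shape determines them on every sheet.

**Result 1 (one line shape).** *Let $a,b\in A$, $x_a<x_b$ and $I_a\not\equiv0$. For every production vertex,*

$$
\boxed{\;
Q_{ab}:=\frac{I_a^>(k_a,k_b)\;I_a^<(-k_a,-k_b)}{I_a^>(-k_a,k_b)\;I_a^<(k_a,-k_b)}
=1-4k_ak_b\,Z_{ab}\;}
\tag{9}
$$

*Proof.* Some $\mathcal M_a^h$ is nonzero and so vanishes on no interval. Thus none of the four factors vanishes identically.

By Eq. (3), $\tau_a$ divides every $\mathcal M^h_a$ by the same factor $S_{aa}$. Likewise, it divides $\hat{\mathcal M}_a^h$ by $\hat S_{aa}$ and $\tau_b\mathcal M_a^h$ by $\tau_bS_{aa}$. These factors can be taken out of the sum over $h$. Since $\tau_bI_a^<=k_a\hat{\mathcal M}_a\cdot\tau_b\mathcal M_a$, we obtain

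$$
\frac{I_a^>}{\tau_aI_a^>}=-\hat S_{aa}S_{aa},\qquad
\frac{\tau_bI_a^<}{\tau_a\tau_bI_a^<}=-\hat S_{aa}\,\tau_bS_{aa}.
\tag{10}
$$

The conjugate amplitude cancels in the quotient of these two relations. With Eq. (5),

$$
Q_{ab}=\frac{S_{aa}}{\tau_bS_{aa}}=\frac{S_{aa}S_{bb}}{\Delta_{ab}}
=1-\frac{4k_ak_bf_{ab}^2}{\Delta_{ab}}.\qquad\square
\tag{11}
$$

As a check, take two channels with $X=1$, $Y_{aa}=Y_{bb}=0$, a real constant $Y_{ab}=Y_{ba}=u$, and $P=(p(x),0)$. With $z=u^2k_ak_b$,

$$
f_{ab}=\frac{u}{1+z},\qquad I_a^>=\frac{k_a\,\hat p\,p}{(1+z)^2},\qquad I_a^<=\frac{k_a\,\hat p\,p}{1-z^2}.
$$

A choice of $p$ can add poles to the line shape or remove them. Both sides of Eq. (9) equal $(1-z)^2/(1+z)^2$ for every such choice.

**Corollary (pole positions).** *Let $f$ and $f'$, each with its own vertex, give the same nonzero line shape $I_a$.*

1. *Every resonance pole of $f$ with $g_ag_b\neq0$ is a pole of $f'$, on the same sheet or its mirror.*
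2. *Suppose that also $g_c\neq0$ for a third channel $c\in A$ with $x_c>x_a$, and that $f'$ has a pole at this energy on only one sheet. Then the sheet is the same.*

*Proof.* Result 1 gives $Z'_{ab}=Z_{ab}$, and the first statement follows from Sec. 2.2. For the second, apply the first to both pairs $(a,b)$ and $(a,c)$. Their mirror sheets differ, so only the original sheet is compatible with both. $\square$

With $a=\pi^0\Sigma^0$, $b=K^-p$ and $c=\bar K^0n$, the corollary needs only the $\pi^0\Sigma^0$ spectrum. Barring an exact coincidence with a mirror-sheet pole, no choice of mechanisms makes a one-pole and a two-pole amplitude yield the same spectrum. The same holds for any two solutions of Ref. [10] with different broad poles, including the two that were not separated there. On the shorter interval, the first statement applies to the $K^-p$ spectrum of $\gamma p\to K^+K^-p$, with $b=\bar K^0n$.

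Two line shapes determine a cross section, including its normalization.

**Result 2 (cross sections).** *Let $b\in A$ with $I_b\not\equiv0$, and let $j$ be open at $x_b$. Between $x_b$ and the next threshold, the S-wave cross section is*

$$
\sigma_{b\to j}=-\frac{\pi}{k_b^2}\,
\frac{I_j^>(k_b)+I_j^>(-k_b)-I_j^<(k_b)-I_j^<(-k_b)}{I_b^>(-k_b)} .
\tag{12}
$$

*Proof.* By Eqs. (8) and (3), the numerator equals

$$
k_j\sum_h|\mathcal M_j^h-\tau_b\mathcal M_j^h|^2
=4k_jk_b^2|f_{jb}|^2\sum_h|\tau_b\mathcal M_b^h|^2 .
$$

The denominator is $-k_b\sum_h|\tau_b\mathcal M^h_b|^2$, and $\sigma_{b\to j}=4\pi(k_j/k_b)|f_{jb}|^2$. $\square$

The threshold limit of Eq. (12) involves only the physical axis. Take $b=K^-p$, assume that the amplitudes are finite at $x_b$, and write $k_b=i\kappa$ below threshold. Expand

$$
I_j^>=I_j^0+c_j^>k_b+e_j^>k_b^2+\dots,\qquad
I_j^<=I_j^0+c_j^<\kappa+e_j^<\kappa^2+\dots,\qquad
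I_b=\mathcal Nk_b+\dots
$$

By Eq. (3), $\mathcal M_j=m_0+k_bm_1+\dots$ with $m_1=if_{jb}\mathcal M_b$ evaluated at threshold. Therefore $c_j^>-ic_j^<=2k_j\,m_0^*\cdot m_1$ and $e_j^>+e_j^<=2k_j\,m_1^*\cdot m_1$.

The optical theorem gives $k_j|f_{jb}|^2=\beta_j\,\mathrm{Im}\,a_{K^-p}$, where $\beta_j$ is the threshold branching fraction. Together with the Cauchy-Schwarz inequality, this yields

$$
e_j^>+e_j^<=2\mathcal N\beta_j\,\mathrm{Im}\,a_{K^-p},\qquad
(c_j^>)^2+(c_j^<)^2\le 2I_j^0\,(e_j^>+e_j^<).
\tag{13}
$$

The measured ratios $\gamma=2.38(4)$, $R_c=0.664(11)$ and $R_n=0.189(15)$, as quoted in Ref. [10], give the following values, with errors added in quadrature.

| $j$ | $\pi^+\Sigma^-$ | $\pi^-\Sigma^+$ | $\pi^0\Sigma^0$ | $\pi^0\Lambda$ |
|---|---|---|---|---|
| $\beta_j$ | $R_c\gamma/(1+\gamma)$ | $R_c/(1+\gamma)$ | $(1-R_c)(1-R_n)$ | $(1-R_c)R_n$ |
| value | 0.468(8) | 0.196(4) | 0.272(10) | 0.064(5) |

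The sums $e_j^>+e_j^<$ must stand in these proportions at every photon energy and kaon angle. The line shapes themselves vary with both.

We now identify what the line shapes leave undetermined.

**Result 3 (remaining ambiguity).** *Let $f$ and $f'$ be finite at the thresholds, with $f_{ab}\not\equiv0$ for all distinct $a,b\in A$. Suppose that, each with its own vertex, they give the same nonzero line shapes in all channels of $A$. Then, above the highest threshold in $J$,*

$$
S'_{ab}=U_aS_{ab}U_b,\qquad U_a=\pm e^{ik_aR_a(x)}\qquad(a,b\in A),
\tag{14}
$$

*where $R_a$ is real and analytic for $x\ge x_a$ in $J$. Conversely, for any functions $R_a$ holomorphic in $\mathcal D$ and real on $J$, there is an amplitude of the form (1) that obeys Eq. (14) and reproduces all line shapes of $f$.*

The proof is given in App. A. The transformation (14) is familiar from R-matrix theory as a change of channel radii [22]. Result 3 states that it is the only ambiguity.

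This transformation shifts the scattering length of channel $a$ by $R_a(x_a)$ and multiplies the coupling $g_a$ by $U_a(x_0)$. Neither $\mathrm{Re}\,a_{K^-p}$ nor the pole couplings can therefore be obtained from line shapes without further input, such as elastic scattering or kaonic hydrogen.

### 3.3 Fit procedure for data of finite precision

Eq. (9) requires analytic continuation and should not be applied directly to a histogram. With finite precision, some bound on the vertex is unavoidable.

To see this, assume from now on that $L$ is invertible on the physical interval $J$. Given any continuous nonnegative functions $I_j/k_j$, choose a continuous vector $\mathcal M$ with $|\mathcal M_j|^2=I_j/k_j$ above each threshold. By the Weierstrass theorem, $L\mathcal M$ is a uniform limit of polynomials. Every amplitude thus fits the data arbitrarily well with a polynomial vertex of high enough degree.

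As in stabilized analytic extrapolation [23], we impose a norm bound. Let $t(x)$ map $J$ linearly onto $[-1,1]$. Let $\mathcal E_r\subset\mathcal D$ be the open ellipse whose foci are $t=\pm1$ and whose semi-axes in $t$ add up to $r>1$. We call a vertex *admissible* if

$$
P^h(x)=\sum_{m\ge0}r^{-m}T_m(t)\,p_m^h,\qquad \sum_{h,m}|p_m^h|^2\le B^2,
\tag{15}
$$

where the $T_m$ are Chebyshev polynomials.

Admissible vertices are holomorphic in $\mathcal E_r$ and uniformly bounded on its compact subsets. Conversely, Parseval's identity with $t=(\zeta+\zeta^{-1})/2$ shows that every holomorphic vertex of norm at most $B/2$ in $\mathcal E_r$ is admissible. For $J=[1320,1500]$ MeV and $r=3$, the semi-axes are 150 and 120 MeV. This ellipse contains both poles of both surviving solutions of Ref. [10].

The measured numbers $y_\alpha$ are compared with $y_\alpha[P]=\sum_j\int_Jw_{\alpha j}I_j\,dx$. The bounded real weights $w_{\alpha j}$ describe binning and resolution, and are normalized so that the covariance matrix is the identity. Define $\chi=\inf_P|y-y[P]|$, with the infimum over all admissible vertices.

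For a real vector $\lambda$, form the Hermitian block matrix

$$
\begin{aligned}
(H_\lambda)_{mm'}&=r^{-m-m'}\int_JT_mT_{m'}W_\lambda\,dx,\\
W_\lambda&=\sum_{\alpha,j}\lambda_\alpha w_{\alpha j}\,\theta(x-x_j)\,k_j\,(L^{-1})^\dagger e_je_j^TL^{-1}.
\end{aligned}
\tag{16}
$$

Put $\mu(\lambda)=\sup_{|p|\le1}p^\dagger H_\lambda p$. Let $\mu_N(\lambda)$ be the largest eigenvalue of the finite matrix with $m,m'<N$, or zero if that eigenvalue is negative.

**Result 4 (global exclusion test).** *For a given scattering amplitude,*

$$
\chi=\max_{|\lambda|\le1}\big[\lambda\cdot y-B^2\mu(\lambda)\big],\qquad
0\le\mu-\mu_N\le\frac{2r^{-N}}{1-r^{-2}}\int_J\|W_\lambda\|\,dx .
\tag{17}
$$

The proof is given in App. B. A fit of production constants gives an upper bound on $\chi$, whereas rejecting an amplitude requires a lower bound. In Eq. (17), each trial vector $\lambda$ supplies a lower bound that holds for all admissible mechanisms at once. The convexity behind this is that of lifted phase retrieval [24]. Here it involves no relaxation, because incoherent mixtures are physical.

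It remains to show that a good fit locates the poles. Consider a family of amplitudes whose matrices $X,Y$ are jointly continuous in $x$ and in parameters $\vartheta$ from a compact set. These may be low-energy and subtraction constants restricted to a closed, bounded range.

**Result 5 (stability).** *Let $a,b$ be as in Result 1. Let the true amplitude, with an admissible vertex, have a nonzero line shape $I_a$ and a resonance pole $x_0\in\mathcal E_r$ with $g_ag_b\neq0$. There are constants $C,\eta,\varepsilon_0>0$ with the following property. If any member of the family, with any admissible vertex, satisfies $\max_J|I'_a-I_a|\le\varepsilon\le\varepsilon_0$, then it has a pole $x_0'$ on the same sheet or its mirror with*

$$
|x_0'-x_0|\le C\varepsilon^{\eta}.
\tag{18}
$$

*For each $\varepsilon>0$, the condition on $I_a'$ is guaranteed by finitely many measurements of finite precision, taken from any complete sequence of weights.*

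Here "complete" means that no nonzero continuous function on $J$ is orthogonal to all the weights. Bins of decreasing width qualify. So do Gaussians of fixed width restricted to $J$, if their centres have an accumulation point, since Gaussian convolution is injective and produces an entire function. The proof is given in App. C.

## 4 Discussion and summary

Ref. [10] showed that photoproduction distinguishes between $\bar KN$ amplitudes within a particular reaction model. We have shown that this ability follows from unitarity and analyticity. The vertex cancels in the cross ratio (9), so one exact line shape fixes both poles of the $\Lambda(1405)$. The line shapes of all channels opening in the measured range fix their S-matrix up to the phases (14).

At finite precision, a bound on the vertex takes the place of the reaction model. Eq. (17) then tests an amplitude against all mechanisms within that bound. Eq. (18) holds uniformly over a compact parameter range, including solutions that a local minimization would miss.

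We have not refitted the CLAS or GlueX data and give no new numerical pole positions. In particular, we do not claim that present data exclude the solutions rejected in Ref. [10] for every mechanism. The constants in Eq. (18) have not been evaluated, and the precision needed for the broad pole may be high.

An application also requires the S-wave to be isolated, and any migration of events from outside $J$ to be accounted for. Eq. (13) needs in addition a resolution well below the 5 MeV splitting of the $\bar KN$ thresholds, as well as Coulomb corrections. The natural next step is to evaluate Eq. (17) for existing amplitudes as a function of $B$ and $r$. This would show how strong or rapidly varying a vertex is needed to rescue each of them.

## Appendix A: Proof of Result 3

Put $\omega_a=S'_{aa}/S_{aa}$. The first relation in Eq. (10) holds on every interval where $a$ is open and gives $|\omega_a|=1$ there.

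By Result 1, $Q'_{ab}=Q_{ab}$ for every pair of channels. Eqs. (5) and (11) give

$$
Q_{ab}=\frac{S_{aa}}{\tau_bS_{aa}}=\frac{S_{bb}}{\tau_aS_{bb}} .
$$

Hence $\tau_b\omega_a=\omega_a$ for all $b\ne a$, so $\omega_a$ depends only on $x$ and $k_a$. Moreover, $\omega_a\,\tau_a\omega_a=1$ by Eq. (4), and $\omega_a=1$ at $x_a$. Its phase is therefore odd in $k_a$. Thus $\omega_a=e^{2ik_aR_a}$ with $R_a$ real and analytic for $x\ge x_a$.

Next, $Q_{ab}^{-1}-1=4k_ak_bf_{ab}^2/(S_{aa}S_{bb})$ implies

$$
f'^{\,2}_{ab}=\omega_a\omega_b\,f_{ab}^2\qquad(a\neq b).
\tag{19}
$$

Above the highest threshold, set $U_a=e^{ik_aR_a}$. Then $f'_{ab}=\epsilon_{ab}U_aU_bf_{ab}$ with constant signs $\epsilon_{ab}=\epsilon_{ba}$.

For a third channel $c$, apply $\tau_c$ to Eq. (19). The factor $\omega_a\omega_b$ is invariant, so Eq. (4) gives

$$
\Big(\epsilon_{ab}f_{ab}-\epsilon_{ac}\epsilon_{cb}\frac{2ik_cf_{ac}f_{cb}}{S_{cc}}\Big)^2
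=\Big(f_{ab}-\frac{2ik_cf_{ac}f_{cb}}{S_{cc}}\Big)^2 .
$$

Since $f_{ab}f_{ac}f_{cb}\not\equiv0$, it follows that $\epsilon_{ab}\epsilon_{ac}\epsilon_{cb}=1$. Fix a channel $1\in A$ and put $\epsilon_{11}=1$. Then $\epsilon_{ab}=\epsilon_{1a}\epsilon_{1b}$, and replacing $U_a$ by $\epsilon_{1a}U_a$ proves Eq. (14).

For the converse, set $R_j=0$ for $j\notin A$. The diagonal matrices $\mathsf c=\cos(kR)$ and $\mathsf s=\sin(kR)/k$ are holomorphic in $x$, and $U=\mathsf c+ik\mathsf s$. Any signs in Eq. (14) can be included in $\mathsf c$ and $\mathsf s$. Define

$$
X'=X\mathsf c-Yk^2\mathsf s,\qquad Y'=Y\mathsf c+X\mathsf s,\qquad P'=P .
$$

Then $L'=LU^{-1}$ and $Y'=YU+L\mathsf s$, so that

$$
f'=UfU+U\mathsf s,\qquad \mathcal M'=U\mathcal M .
$$

The matrix $f'$ is symmetric, and $1+2ikU\mathsf s=U^2$ gives $S'=USU$. The matrices $X',Y'$ are real if $X,Y$ are. Finally, $|U_j|=1$ wherever channel $j$ is open, so all line shapes are unchanged. $\square$

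## Appendix B: Proof of Result 4

If $P_1$ and $P_2$ are admissible, so is the incoherent mixture $\sqrt s\,P_1\oplus\sqrt{1-s}\,P_2$ for $0\le s\le1$. The set $\mathcal Y$ of predictions $y[P]$ is therefore convex. It is also bounded.

Inserting Eq. (15) into Eq. (7) gives $\lambda\cdot y[P]=\sum_hp^{h\dagger}H_\lambda p^h$. The supremum of this expression over admissible vertices is $B^2\mu(\lambda)$. For $|\lambda|\le1$, it follows that

$$
|y-y[P]|\ge\lambda\cdot(y-y[P])\ge\lambda\cdot y-B^2\mu(\lambda).
$$

If $\chi=0$, the maximum in Eq. (17) is attained at $\lambda=0$. Otherwise, let $y_*$ be the point of the closure of $\mathcal Y$ nearest to $y$, and take $\lambda=(y-y_*)/\chi$. Convexity gives $\lambda\cdot y[P]\le\lambda\cdot y_*$ for all admissible $P$. Hence $B^2\mu(\lambda)=\lambda\cdot y_*$, and the bound equals $\chi$.

For the truncation error, split $p=p_<+p_\ge$ at $m=N$. Since $|T_m|\le1$ on $J$, the two parts of the series (15) have norms at most

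$$
\frac{|p_<|}{\sqrt{1-r^{-2}}}\qquad\text{and}\qquad\frac{r^{-N}|p_\ge|}{\sqrt{1-r^{-2}}} .
$$

For $|p|\le1$, we therefore have

$$
p^\dagger H_\lambda p\le\mu_N+\frac{2r^{-N}|p_<||p_\ge|+r^{-2N}|p_\ge|^2}{1-r^{-2}}\int_J\|W_\lambda\|\,dx .
$$

The numerator is at most $2r^{-N}$. The inequality $\mu_N\le\mu$ follows by restricting to $p_\ge=0$. $\square$

## Appendix C: Proof of Result 5

Primes denote a member of the family with an admissible vertex. The functions

$$
E^>=d\,\hat d\,d'\hat d'\,(I_a'^>-I_a^>),\qquad
E^<=d\,(\tau_b\hat d)\,d'(\tau_b\hat d')\,(I_a'^<-I_a^<)
$$

are holomorphic on the connected Riemann surface over $\mathcal E_r$. They are bounded on compact subsets, uniformly in $\vartheta$ and the vertex. Each is $O(\varepsilon)$ on a fixed real interval next to $x_b$.

We use the two-constants theorem [25]: a bounded holomorphic function that is $O(\varepsilon)$ on an arc is $O(\varepsilon^\nu)$ on a given compact subset of its domain, with $\nu>0$ depending only on the geometry. Applying it along a finite chain of discs gives $E^>,E^<=O(\varepsilon^\nu)$ on all sheets over a fixed closed disc around $x_0$. We choose this disc to contain no threshold and, on the sheet of the pole, no other pole of $Z_{ab}$.

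For a given $\vartheta$, choose a circle $\Gamma$ around $x_0$ inside the disc on which none of $d,\hat d,d',\hat d',I_a^>,I_a^<$ vanishes on any sheet. The same circle works, with uniform lower bounds, in a neighbourhood of $\vartheta$. By compactness, finitely many circles suffice for the whole family. Rouché's theorem then bounds the number of zeros of $d'\,\tau_a\tau_bd'$ inside the relevant circle by a fixed $N_0\ge1$.

On $\Gamma$, each factor of Eq. (9) differs from its primed counterpart by $O(\varepsilon^\nu)$. For small $\varepsilon$, Result 1 therefore gives $Z'_{ab}-Z_{ab}=O(\varepsilon^\nu)$ on $\Gamma$.

Let $z_0(x-x_0)^{-q}$, with $z_0\neq0$, be the leading term of $Z_{ab}$ at $x_0$. Let $\xi_1,\dots,\xi_\ell$ be the poles of $Z'_{ab}$ inside $\Gamma$, counted with multiplicity, so that $\ell\le N_0$. The residue theorem gives

$$
z_0\prod_{i=1}^{\ell}(x_0-\xi_i)
=\oint_\Gamma\frac{dx}{2\pi i}\,(x-x_0)^{q-1}\prod_{i=1}^{\ell}(x-\xi_i)\,\big(Z_{ab}-Z'_{ab}\big)
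=O(\varepsilon^\nu).
$$

For small $\varepsilon$, this excludes $\ell=0$ and implies $\min_i|x_0-\xi_i|=O(\varepsilon^{\nu/N_0})$. By Eq. (6), each $\xi_i$ is a pole of $f'_{ab}$ on the same sheet or its mirror. This proves Eq. (18) with $\eta=\nu/N_0$.

For the last statement, note that $L'^{-1}$ is uniformly continuous in $(x,\vartheta)$ and that admissible vertices are uniformly Lipschitz on $J$. The line shapes $I_a'$ are thus uniformly bounded and equicontinuous.

Suppose that for every $N$ one of them matched the first $N$ weighted integrals of $I_a$ to within $1/N$, while differing from $I_a$ by more than $\varepsilon$ somewhere. By the Arzelà-Ascoli theorem, a subsequence would converge uniformly. Its limit would differ from $I_a$ but have the same integrals against all weights, contradicting completeness. $\square$

## References

1. J. A. Oller and U.-G. Meißner, Phys. Lett. B **500** (2001) 263.
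2. D. Jido, J. A. Oller, E. Oset, A. Ramos and U.-G. Meißner, Nucl. Phys. A **725** (2003) 181.
3. M. Bazzi et al., Phys. Lett. B **704** (2011) 113; arXiv:2607.13952; arXiv:2608.10749.
4. J.-X. Lu, L.-S. Geng, M. Döring and M. Mai, Phys. Rev. Lett. **130** (2023) 071902.
5. D. Rönchen, M. Mai, U.-G. Meißner and S. Rawat, arXiv:2612.12211.
6. J. Bulava et al., Phys. Rev. Lett. **132** (2024) 051901.
7. F. Pittler et al., arXiv:2507.14283.
8. K. Moriya et al. (CLAS), Phys. Rev. C **87** (2013) 035206.
9. N. Wickramaarachchi et al. (GlueX), EPJ Web Conf. **271** (2022) 07005.
10. M. Mai and U.-G. Meißner, Eur. Phys. J. A **51** (2015) 30, arXiv:1411.7884.
11. L. Roca and E. Oset, Phys. Rev. C **87** (2013) 055201; **88** (2013) 055206.
12. P. C. Bruns, A. Cieplý and M. Mai, arXiv:2206.08767.
13. A. Cieplý and P. C. Bruns, arXiv:2305.06205.
14. E. Wang, J.-J. Xie, W.-H. Liang, F.-K. Guo and E. Oset, Phys. Rev. C **95** (2017) 015205.
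15. A. V. Anisovich et al., Eur. Phys. J. A **56** (2020) 139.
16. A. Švarc, arXiv:2611.04542.
17. P. Budini and L. Fonda, Phys. Rev. Lett. **6** (1961) 419; N. Cabibbo, Phys. Rev. Lett. **93** (2004) 121801.
18. T. Hyodo and M. Oka, Phys. Rev. C **84** (2011) 035201, arXiv:1105.5494.
19. K. Sone, Y. Ichikawa and T. Hyodo, arXiv:2605.26658.
20. K. J. Le Couteur, Proc. Roy. Soc. A **256** (1960) 115; R. G. Newton, J. Math. Phys. **2** (1961) 188.
21. I. J. R. Aitchison, Nucl. Phys. A **189** (1972) 417.
22. A. M. Lane and R. G. Thomas, Rev. Mod. Phys. **30** (1958) 257.
23. S. Ciulli, C. Pomponiu and I. Sabba-Stefanescu, Phys. Rep. **17** (1975) 133.
24. E. J. Candès, T. Strohmer and V. Voroninski, Commun. Pure Appl. Math. **66** (2013) 1241.
25. T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995), Sec. 4.3.
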